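\documentclass[a4paper, 12pt]{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\im}{Im}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\onto}{\twoheadrightarrow}
\newcommand*{\grpgen}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Epimorphisms between direct powers of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite group \(H\) need not be a quotient of a finite group \(G\) when \(H \times H\) is a quotient of \(G \times G\), which answers a question from 2012. In fact, every additively closed set of positive integers is the set of all \(n\) for which \(G^{n}\) maps onto \(H^{n}\), with \(G\) and \(H\) directly indecomposable \(p\)-groups of class two for any given prime \(p\). We deduce this from a classification of the sets of pairs \((m, n)\) for which \(G^{m}\) maps onto \(H^{n}\), where the centre of \(H\) lies in its Frattini subgroup. For such \(H\) we also prove that a common direct factor can be cancelled from an epimorphism, and we show that this fails in general.
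\end{abstract}

\section{Introduction}
Let \(G\) and \(H\) be finite groups. We write \(G \onto H\) if there exists an epimorphism from \(G\) onto \(H\). With \(\N = \{0, 1, 2, \ldots\}\) and \(G^{0} = 1\), we put
\[
	M(G, H) = \{(m, n) \in \N^{2} \mid G^{m} \onto H^{n}\}, \qquad S(G, H) = \{n \geq 1 \mid G^{n} \onto H^{n}\}.
\]
Both sets are closed under addition, because a direct product of epimorphisms is an epimorphism.

Isomorphisms between direct products of finite groups are well understood. By the Krull--Remak--Schmidt theorem, or by the counting argument of L.\ Lov\'asz \cite{Lovasz67}, each of \(G^{n} \cong H^{n}\) (with \(n \geq 1\)) and \(G \times K \cong H \times K\) (with \(K\) finite) implies \(G \cong H\). Whether the first of these facts survives for epimorphisms was asked on MathOverflow in 2012 \cite{MO}.

\begin{quest*}
	Let \(G\) and \(H\) be finite groups such that \(G \times G \onto H \times H\). Does it follow that \(G \onto H\)?
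\end{quest*}

The answer is easily seen to be positive if \(H\) is abelian or simple, and it is positive if \(|G| = |H|\) by the above. The discussion in \cite{MO} contains partial observations, among them remarks of I.\ Agol on a minimal counterexample. We know of no published answer, although our account of that discussion may not reflect its latest state.

More is known about automorphisms of direct products. These have been described by means of matrices of homomorphisms by F.\ Johnson \cite{Johnson83} for centreless groups, by J.\ Bidwell, M.\ Curran and D.\ McCaughan \cite{BCM06, Bidwell08} for finite groups, and by P.\ Senden \cite{Senden} for rationally indecomposable torsion-free nilpotent groups. J.\ Der\'e and K.\ Vandermeersch \cite{DV26} extended the last description to monomorphisms of products of minimax groups. From \cite{Bidwell08, Senden} we take the technique of studying such a matrix modulo the centre, and of iterating an endomorphism of one factor as in Fitting's lemma. Epimorphisms between finite groups have recently been studied from an algorithmic point of view by J.\ Grochow, P.\ Srivastava and D.\ Thakkar \cite{GST26}.

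We answer the question in the negative, and we show that closure under addition is the only restriction on \(S(G, H)\). This remains true if \(G\) and \(H\) are required to be directly indecomposable \(p\)-groups of class two, for any fixed prime \(p\) (Corollary~\ref{cor:semigroups}). For instance, for each \(a \geq 2\) there are such groups with \(G^{n} \onto H^{n}\) exactly when \(n \geq a\), and others with \(G^{n} \onto H^{n}\) exactly when \(a\) divides \(n\). More generally, we determine all sets \(M(G, H)\) for which the centre \(Z(H)\) lies in the Frattini subgroup \(\Phi(H)\) (Theorem~\ref{theo:main}). This condition holds for all centreless groups, perfect groups and special \(p\)-groups. Under the same condition, we prove that \(G \times K \onto H \times K\) does imply \(G \onto H\) (Theorem~\ref{theo:cancellation}). Neither theorem remains true without the condition.

The source of the counterexamples is simple. If \(G \onto A^{2}\) and \(G \onto B^{2}\), then \(G^{2} \onto (A \times B)^{2}\). It can nevertheless happen that every map of \(G\) onto \(A\) overlaps with every map of \(G\) onto \(B\), in the way that every row of a matrix meets every column. We build groups in which the overlaps are prescribed by an arbitrary graph. Encoding graphs in \(p\)-groups of class two is a classical device, see e.g.\ A.\ Mekler \cite{Mekler81}, but our encoding is a different one.

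Section~2 contains the preliminary results. In Section~3, we classify the sets \(M(G, H)\) and then turn to cancellation. Section~4 is devoted to examples. It starts with a metabelian counterexample to the question that can be read independently of the rest, and it ends with the \(2\)-groups showing that the condition on \(Z(H)\) is needed.

\section{Preliminaries}
All groups in this article are finite. We write \(X'\) for the commutator subgroup of a group \(X\).

\subsection{Homomorphisms of direct products}
Let \(\phi: G_{1} \times \ldots \times G_{m} \to H_{1} \times \ldots \times H_{n}\) be a homomorphism. Restricting to \(G_{j}\) and projecting onto \(H_{i}\) gives homomorphisms \(\phi_{ij}: G_{j} \to H_{i}\) with
\[
	[\im \phi_{ij}, \im \phi_{il}] = 1 \quad \text{for } j \ne l.
\]
Conversely, any matrix \((\phi_{ij})_{ij}\) with this property defines a homomorphism, whose \(i\)th component sends \((g_{1}, \ldots, g_{m})\) to \(\phi_{i1}(g_{1}) \cdots \phi_{im}(g_{m})\). As in \cite{Johnson83, BCM06, Bidwell08}, we identify \(\phi\) with this matrix.

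\begin{defin}
	For a group \(H\), put \(\bar{H} = H / Z(H)\). For a homomorphism \(\psi: G \to H\), let \(\bar{\psi}: G \to \bar{H}\) be its composition with the projection. We call \(\psi\) \emph{central} if \(\bar{\psi}\) is trivial, and \emph{almost surjective} if \(\bar{\psi}\) is surjective.
\end{defin}

Modulo the centre, surjectivity can be read off from the rows and the columns separately.

\begin{lemma}	\label{lem:rowsColumns}
	Let \(\phi = (\phi_{ij})_{ij}\) be as above, suppose that \(\phi\) is almost surjective, and put \(B_{ij} = \im \bar{\phi}_{ij}\). Then the following hold:
	\begin{enumerate}[1)]
		\item For each \(i\), the group \(\bar{H}_{i}\) is the internal direct product of \(B_{i1}, \ldots, B_{im}\).
		\item For each \(j\), the map \((\bar{\phi}_{1j}, \ldots, \bar{\phi}_{nj}): G_{j} \to B_{1j} \times \ldots \times B_{nj}\) is surjective.
		\item For all \(i\) and \(j\), we have \(\phi_{ij}(Z(G_{j})) \leq Z(H_{i})\).
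	\end{enumerate}
\end{lemma}
\begin{proof}
	Fix \(i\). The subgroups \(\im \phi_{i1}, \ldots, \im \phi_{im}\) commute pairwise, and together with \(Z(H_{i})\) they generate \(H_{i}\). An element of \(\phi_{ij}(Z(G_{j}))\) centralises all of these subgroups, which proves the third item.

	The \(B_{ij}\) commute pairwise and generate \(\bar{H}_{i}\). Suppose that \(x \in H_{i}\) represents an element of \(B_{ij} \cap \prod_{l \ne j} B_{il}\). Since it represents an element of \(B_{ij}\), it centralises \(\im \phi_{il}\) for \(l \ne j\). Since it represents an element of \(\prod_{l \ne j} B_{il}\), it centralises \(\im \phi_{ij}\). Hence \(x \in Z(H_{i})\), and the first item follows.

	Consequently, the target of \(\bar{\phi}\) is the direct product of all the \(B_{ij}\). If we group these factors by columns, then \(\bar{\phi}\) becomes the direct product of the \(m\) maps in the second item. As \(\bar{\phi}\) is surjective, so is each of these maps.
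\end{proof}

\begin{lemma}	\label{lem:Frattini}
	Suppose that \(Z(H) \leq \Phi(H)\). Then every almost surjective homomorphism \(\psi: G \to H^{n}\) is surjective.
\end{lemma}
\begin{proof}
	The Frattini subgroup of a normal subgroup of a finite group lies in the Frattini subgroup of the whole group (see e.g.\ \cite[\S5.2]{Robinson96}). Thus \(Z(H^{n}) = Z(H)^{n} \leq \Phi(H)^{n} \leq \Phi(H^{n})\). Therefore \(\psi(G) \Phi(H^{n}) = H^{n}\), which forces \(\psi(G) = H^{n}\).
\end{proof}

\subsection{Heisenberg groups}
Fix a prime \(p\). A non-trivial \(p\)-group \(X\) is called \emph{special} here if \(Z(X) = X' = \Phi(X)\) and this subgroup is elementary abelian. Such a group has class two, and \(\bar{X}\) is a vector space over \(\F_{p}\).

Let \(F = \F_{p^{2}}\). For \(k \geq 1\), the Heisenberg group \(U_{k}\) is the set \(F^{k} \times F^{k} \times F\) with multiplication
\[
	(x, y, z)(x', y', z') = (x + x', y + y', z + z' + x \cdot y').
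\]
It is special, and it has exponent \(p\) if \(p\) is odd. We identify \(Z(U_{k})\) with \(F\) and \(\bar{U}_{k}\) with \(F^{2k}\). The commutator map then becomes the non-degenerate alternating \(F\)-bilinear form
\[
	\omega_{k}((x, y), (x', y')) = x \cdot y' - x' \cdot y.
\]
For \(v \ne 0\), the map \(\omega_{k}(v, \cdot)\) takes every value in \(F\). Hence, for each non-zero \(\F_{p}\)-linear map \(\lambda: F \to \F_{p}\), the \(\F_{p}\)-bilinear form \(\lambda \circ \omega_{k}\) is non-degenerate, of rank \(4k\). In particular, the quotient
\[
	E_{k} = U_{k} / \F_{p}
\]
by the prime field \(\F_{p} \leq Z(U_{k})\) is special with centre of order \(p\), and \(\bar{E}_{k} = \bar{U}_{k}\).

All dimensions and ranks below are taken over \(\F_{p}\). We use two facts about alternating forms. Restriction to a subspace does not increase the rank. The pullback of a non-degenerate form along a surjection \(f: V \to W\) has radical \(\ker f\) and rank \(\dim W\).

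\subsection{Monoids}
\begin{defin}
	A submonoid \(M\) of \(\N^{2}\) is \emph{admissible} if
	\begin{enumerate}[1)]
		\item \((1, 0) \in M\);
		\item \((0, n) \notin M\) for all \(n \geq 1\);
		\item \((m, n) \in M\) and \(0 \leq n' \leq n\) imply \((m, n') \in M\).
	\end{enumerate}
\end{defin}
It is clear that \(M(G, H)\) is admissible whenever \(H \ne 1\). We need two standard finiteness results.

\begin{lemma}	\label{lem:Gordan}
	\leavevmode
	\begin{enumerate}[1)]
		\item The solutions in \(\N^{k}\) of a system of homogeneous linear equations with integer coefficients form a finitely generated monoid.
		\item Every submonoid of \(\N\) is finitely generated.
	\end{enumerate}
\end{lemma}
\begin{proof}
	The first item is Gordan's lemma: the non-zero solutions that are minimal for the componentwise order generate the monoid, and there are finitely many of them by Dickson's lemma. A submonoid of \(\N\) containing \(a \geq 1\) is generated by \(a\) and its least element in each residue class modulo \(a\) that it meets.
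\end{proof}

\section{Main results}
\subsection{Direct powers}
Our main result is the following classification.

\begin{theorem}	\label{theo:main}
	Let \(p\) be a prime and let \(M \subseteq \N^{2}\). The following are equivalent:
	\begin{enumerate}[1)]
		\item \(M\) is a finitely generated admissible monoid.
		\item \(M = M(G, H)\) for finite groups \(G\) and \(H\) with \(H \ne 1\) and \(Z(H) \leq \Phi(H)\).
		\item \(M = M(G, H)\) for directly indecomposable special \(p\)-groups \(G\) and \(H\), which have exponent \(p\) if \(p\) is odd.
	\end{enumerate}
\end{theorem}

The third statement clearly implies the second. We begin by showing that the second implies the first.

\begin{prop}	\label{prop:finitelyGenerated}
	If \(Z(H) \leq \Phi(H)\), then the monoid \(M(G, H)\) is finitely generated.
\end{prop}
\begin{proof}
	Let \(T\) be the finite set of non-central homomorphisms \(G \to H\). Call \(R \subseteq T\) a \emph{row pattern} if distinct members of \(R\) have commuting images and the subgroups \(\im \bar{\psi}\), \(\psi \in R\), generate \(\bar{H}\). Call \(C \subseteq T\) a \emph{column pattern} if the map \(G \to \prod_{\psi \in C} \im \bar{\psi}\) is surjective; the empty set is allowed. We claim that \(G^{m} \onto H^{n}\) if and only if there are column patterns \(C_{1}, \ldots, C_{m}\) and row patterns \(R_{1}, \ldots, R_{n}\) such that
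	\begin{equation}	\label{eq:balance}
		|\{j \mid \psi \in C_{j}\}| = |\{i \mid \psi \in R_{i}\}| \quad \text{for all } \psi \in T.
	\end{equation}

	Suppose that \((\phi_{ij})_{ij}: G^{m} \to H^{n}\) is an epimorphism. By the first item of Lemma~\ref{lem:rowsColumns}, the non-central entries in row \(i\) are distinct and form a row pattern \(R_{i}\). By the second item, the non-central entries in column \(j\) are distinct and form a column pattern \(C_{j}\). Both sides of \eqref{eq:balance} count the occurrences of \(\psi\) in the matrix.

	Conversely, suppose that \eqref{eq:balance} holds. For each \(\psi \in T\), choose a bijection \(i \mapsto j(i, \psi)\) from \(\{i \mid \psi \in R_{i}\}\) to \(\{j \mid \psi \in C_{j}\}\). Let \(\phi: G^{m} \to H^{n}\) have \(i\)th component
	\[
		(g_{1}, \ldots, g_{m}) \mapsto \prod_{\psi \in R_{i}} \psi(g_{j(i, \psi)}).
	\]
	This is a homomorphism, since the members of \(R_{i}\) have commuting images. The map \(\bar{\phi}\) is the composition
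	\[
		G^{m} \to \prod_{j = 1}^{m} \prod_{\psi \in C_{j}} \im \bar{\psi} \cong \prod_{i = 1}^{n} \prod_{\psi \in R_{i}} \im \bar{\psi} \to \bar{H}^{n},
	\]
	where the isomorphism reorders the factors and the last map multiplies them within each row. Both arrows are surjective by the definition of the patterns. By Lemma~\ref{lem:Frattini}, \(\phi\) is surjective, and the claim follows.

	Now introduce a variable \(x_{C}\) for each column pattern and a variable \(y_{R}\) for each row pattern. By Lemma~\ref{lem:Gordan}, the non-negative integer solutions of
	\[
		\sum_{C \ni \psi} x_{C} = \sum_{R \ni \psi} y_{R} \qquad (\psi \in T)
	\]
	form a finitely generated monoid. By the claim, \(M(G, H)\) is its image under the additive map \((x, y) \mapsto (\sum_{C} x_{C}, \sum_{R} y_{R})\).
\end{proof}

\subsubsection{Groups associated to a labelled graph}
Let \(\Gamma\) be a finite simple graph with non-empty vertex set \(\Omega\) and maximal degree \(d\). Let \(r \geq 1\) and let \(c: \Omega \to \{1, \ldots, r\}\) be any map; we call \(c(s)\) the \emph{label} of \(s\). Put \(k_{i} = 2d + r + i - 1\) for \(1 \leq i \leq r\). Then \(k_{1} < \ldots < k_{r}\) and
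\begin{equation}	\label{eq:sizes}
	2(k_{1} - d) > k_{r}.
\end{equation}
For \(s \in \Omega\), we abbreviate \(k_{c(s)}\) to \(k(s)\).

For each vertex \(s\), choose an injection \(\nu_{s}\) from the set of neighbours of \(s\) into \(\{1, \ldots, k(s)\}\). Each neighbour \(t\) of \(s\) then gives an epimorphism
\[
	\chi_{st}: U_{k(s)} \to F: (x, y, z) \mapsto x_{\nu_{s}(t)},
\]
which vanishes on the centre. We define
\[
	G_{\Gamma} = \Big\{(g_{s})_{s} \in \prod_{s \in \Omega} U_{k(s)} \ \Big| \ \chi_{st}(g_{s}) = \chi_{ts}(g_{t}) \text{ for every edge } st \Big\},
\]
and we write \(\pi_{s}: G_{\Gamma} \to U_{k(s)}\) for the projections. Let \(P_{s} \leq U_{k(s)}\) consist of the elements with \(x_{l} = y_{l} = 0\) for all \(l\) in the image of \(\nu_{s}\). Then \(P_{s} \cong U_{k(s) - \deg s}\), where \(k(s) - \deg s \geq k_{1} - d \geq 1\), and \(P := \prod_{s} P_{s}\) is a subgroup of \(G_{\Gamma}\).

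Recall that a set of vertices is \emph{independent} if it contains no edge.

\begin{lemma}	\label{lem:basicProperties}
	\leavevmode
	\begin{enumerate}[1)]
		\item If \(I \subseteq \Omega\) is independent, then \((\pi_{s})_{s \in I}: G_{\Gamma} \to \prod_{s \in I} U_{k(s)}\) is surjective.
		\item If \(s\) and \(t\) are equal or adjacent, then \(\ker \bar{\pi}_{s} \cdot \ker \bar{\pi}_{t} \ne G_{\Gamma}\).
		\item The group \(G_{\Gamma}\) is special, with centre \(\prod_{s} Z(U_{k(s)}) = F^{\Omega}\).
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let \(g_{s} \in U_{k(s)}\) be given for \(s \in I\). For \(t \notin I\), let \(g_{t}\) have coordinate \(x_{\nu_{t}(s)} = \chi_{st}(g_{s})\) for each neighbour \(s \in I\) of \(t\), and let all its other coordinates be zero. As \(I\) contains no edge, the resulting element lies in \(G_{\Gamma}\). This proves the first item. In particular, each \(\pi_{s}\) is surjective.

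	The second item is now clear for \(s = t\). If \(s\) and \(t\) are adjacent, both kernels lie in the kernel of the epimorphism \(\chi_{st} \circ \pi_{s} = \chi_{ts} \circ \pi_{t}: G_{\Gamma} \to F\).

	Finally, \(F^{\Omega} = P' \leq G_{\Gamma}'\) and \(G_{\Gamma} / F^{\Omega}\) is elementary abelian, so \(G_{\Gamma}' = \Phi(G_{\Gamma}) = F^{\Omega}\). This subgroup is central, and it is the whole centre because every \(\pi_{s}\) is surjective.
\end{proof}

The next lemma is the heart of the construction. It says that, modulo the centre, a power of \(G_{\Gamma}\) maps onto \(E_{k_{i}}\) only through a single vertex of a single factor.

\begin{lemma}	\label{lem:rigidity}
	Let \(1 \leq i \leq r\) and let \((\theta_{1}, \ldots, \theta_{m}): G_{\Gamma}^{m} \to E_{k_{i}}\) be an epimorphism. Then exactly one \(\theta_{j}\) is non-central. For this \(j\), the map \(\bar{\theta}_{j}\) is surjective and \(\ker \bar{\theta}_{j} = \ker \bar{\pi}_{s}\) for some vertex \(s\) with label \(i\).
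\end{lemma}
\begin{proof}
	Write \(G = G_{\Gamma}\) and \(E = E_{k_{i}}\), and identify \(E'\) with \(\F_{p}\). The commutator map of \(E\) is a non-degenerate alternating form \(\eta\) on \(\bar{E}\). By Lemma~\ref{lem:rowsColumns}, \(\bar{E}\) is the direct sum of the subspaces \(B_{j} = \im \bar{\theta}_{j}\). They are pairwise orthogonal, since the images of the \(\theta_{j}\) commute. Hence \(\eta\) is non-degenerate on each \(B_{j}\).

	Fix \(j\) with \(B_{j} \ne 0\). As \(Z(G) = G'\), the maps \(\bar{\theta}_{j}\) and \(\bar{\pi}_{s}\) factor through \(\bar{G}\). Consider the alternating form on \(\bar{G}\) given by
	\[
		b(g, h) = \theta_{j}([g, h]) = \eta(\bar{\theta}_{j}(g), \bar{\theta}_{j}(h)).
	\]
	It has radical \(\ker \bar{\theta}_{j} / Z(G)\) and rank \(\dim B_{j}\), so its rank is non-zero and at most \(4k_{r}\).

	The restriction of \(\theta_{j}\) to \(G' = F^{\Omega}\) has the form \((z_{s})_{s} \mapsto \sum_{s} \lambda_{s}(z_{s})\) for certain \(\F_{p}\)-linear maps \(\lambda_{s}: F \to \F_{p}\). Therefore,
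	\[
		b(g, h) = \sum_{s \in \Omega} \lambda_{s}\big(\omega_{k(s)}(\bar{\pi}_{s}(g), \bar{\pi}_{s}(h))\big).
	\]
	The image of \(P\) in \(\bar{G}\) is the orthogonal direct sum of the spaces \(\bar{P}_{s}\). If \(\lambda_{s} \ne 0\), then \(b\) has rank \(4(k(s) - \deg s) \geq 4(k_{1} - d)\) on \(\bar{P}_{s}\). If two of the \(\lambda_{s}\) were non-zero, \(b\) would thus have rank at least \(8(k_{1} - d)\), which exceeds \(4k_{r}\) by \eqref{eq:sizes}. So \(\lambda_{s} \ne 0\) for exactly one vertex \(s\), and \(b\) is the pullback of the non-degenerate form \(\lambda_{s} \circ \omega_{k(s)}\) along the surjection \(\bar{\pi}_{s}\). Comparing radicals and ranks, we obtain
	\[
		\ker \bar{\theta}_{j} = \ker \bar{\pi}_{s} \quad \text{and} \quad \dim B_{j} = 4k(s).
	\]

	By \eqref{eq:sizes}, we have \(4k(s) > 2k_{r} \geq \frac{1}{2} \dim \bar{E}\). Thus every non-zero \(B_{j}\) has more than half the dimension of \(\bar{E}\), so there is exactly one, and it equals \(\bar{E}\). Then \(k(s) = k_{i}\), which means that \(s\) has label \(i\).
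\end{proof}

We now define the target group. The centre of \(U_{k_{1}} \times \ldots \times U_{k_{r}}\) is \(F^{r}\), and we put
\[
	H_{\Gamma} = (U_{k_{1}} \times \ldots \times U_{k_{r}}) \big/ \{(z_{1}, \ldots, z_{r}) \in \F_{p}^{r} \mid z_{1} + \ldots + z_{r} = 0\}.
\]
By construction, there are natural epimorphisms
\begin{equation}	\label{eq:sandwich}
	U_{k_{1}} \times \ldots \times U_{k_{r}} \to H_{\Gamma} \to E_{k_{1}} \times \ldots \times E_{k_{r}}.
\end{equation}

\begin{lemma}	\label{lem:indecomposable}
	The group \(H_{\Gamma}\) is special and directly indecomposable. If \(\Gamma\) is connected, then \(G_{\Gamma}\) is directly indecomposable as well.
\end{lemma}
\begin{proof}
	First note that a special group has no non-trivial abelian direct factor: if it equals \(X \times Y\) with \(Y\) abelian, then \(Y\) lies in the centre, which equals \(X'\), so \(Y = 1\).

	The composition in \eqref{eq:sandwich} induces an isomorphism modulo the centres. Hence \(Z(H_{\Gamma})\) is the image of \(F^{r}\), and \(H_{\Gamma}\) is special. The standard basis vectors of \(\F_{p}^{r}\) all have the same non-trivial image \(z_{0} \in H_{\Gamma}\). Let \(h \in H_{\Gamma}\) be non-central. Modulo the centre, it has a non-zero component \(v \in \bar{U}_{k_{i}}\) for some \(i\). Choose \(w \in \bar{U}_{k_{i}}\) with \(\omega_{k_{i}}(v, w) = 1\), and let \(h'\) be the image in \(H_{\Gamma}\) of a lift of \(w\) to \(U_{k_{i}}\). Then \([h, h'] = z_{0}\). Thus every non-central normal subgroup of \(H_{\Gamma}\) contains \(z_{0}\). In any decomposition \(H_{\Gamma} = X \times Y\), one factor is therefore central, hence trivial.

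	Now let \(\Gamma\) be connected and suppose that \(G_{\Gamma} = X \times Y\). Fix a vertex \(s\), and consider the composition
	\[
		G_{\Gamma} \times G_{\Gamma} \to X \times Y = G_{\Gamma} \xrightarrow{\pi_{s}} U_{k(s)} \to E_{k(s)},
	\]
	where the first map projects the first factor onto \(X\) and the second onto \(Y\). By Lemma~\ref{lem:rigidity}, exactly one of \(X\) and \(Y\) lies in \(\ker \bar{\pi}_{s}\). By the second item of Lemma~\ref{lem:basicProperties}, it is the same one for adjacent vertices. As \(\Gamma\) is connected, it is the same one for all vertices, say \(Y\). Then \(Y \leq F^{\Omega}\), so \(Y\) is abelian, hence trivial.
\end{proof}

\begin{prop}	\label{prop:covering}
	Let \(m, n \in \N\). Then \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\) if and only if there are independent sets \(I_{1}, \ldots, I_{m} \subseteq \Omega\), possibly empty and not necessarily distinct, such that
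	\begin{equation}	\label{eq:covering}
		\sum_{j = 1}^{m} |I_{j} \cap c^{-1}(i)| \geq n \quad \text{for all } i \in \{1, \ldots, r\}.
	\end{equation}
\end{prop}
\begin{proof}
	Given such sets, Lemma~\ref{lem:basicProperties} and \eqref{eq:sandwich} yield
	\[
		G_{\Gamma}^{m} \onto \prod_{j = 1}^{m} \prod_{s \in I_{j}} U_{k(s)} \onto \prod_{i = 1}^{r} U_{k_{i}}^{n} \onto H_{\Gamma}^{n}.
	\]

	Conversely, suppose that \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\). By \eqref{eq:sandwich}, there is an epimorphism \(\phi: G_{\Gamma}^{m} \to \prod_{i} E_{k_{i}}^{n}\). Its matrix has \(m\) columns, and for each \(i\) it has \(n\) rows with target \(E_{k_{i}}\). Let \(e\) be one of these rows. By Lemma~\ref{lem:rigidity}, it has exactly one non-central entry, say in column \(j(e)\), and there is a vertex \(s(e)\) with label \(i\) such that \(\ker \bar{\phi}_{e, j(e)} = \ker \bar{\pi}_{s(e)}\).

	Let \(e\) and \(f\) be distinct rows with \(j(e) = j(f) = j\). By the second item of Lemma~\ref{lem:rowsColumns}, the map \((\bar{\phi}_{ej}, \bar{\phi}_{fj})\) is onto \(\im \bar{\phi}_{ej} \times \im \bar{\phi}_{fj}\). Equivalently, the product of the two kernels is \(G_{\Gamma}\). By Lemma~\ref{lem:basicProperties}, the vertices \(s(e)\) and \(s(f)\) are neither equal nor adjacent. Hence the sets \(I_{j} = \{s(e) \mid j(e) = j\}\) are independent, and they satisfy \eqref{eq:covering} with equality.
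\end{proof}

\subsubsection{The classification}
\begin{proof}[Proof of Theorem~\ref{theo:main}]
	In view of Proposition~\ref{prop:finitelyGenerated}, it remains to show that the first statement implies the third. Let \(M\) be a finitely generated admissible monoid. We construct a connected labelled graph \(\Gamma\) with \(M(G_{\Gamma}, H_{\Gamma}) = M\). This suffices: both groups are special and directly indecomposable by Lemmas~\ref{lem:basicProperties} and~\ref{lem:indecomposable}, and they have exponent \(p\) for odd \(p\) because the groups \(U_{k}\) do.

	If \(M = \N \times \{0\}\), take \(r = 2\) and a single vertex with label \(1\), and apply Proposition~\ref{prop:covering}. Otherwise, \(M\) is generated by \((1, 0)\) and pairs \((m_{1}, n_{1}), \ldots, (m_{q}, n_{q})\) of positive integers. Repeating a pair if necessary, we may assume that \(q \geq 2\). Since \(M\) is admissible, \((m, n) \in M\) if and only if there are \(y_{1}, \ldots, y_{q} \in \N\) with
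	\begin{equation}	\label{eq:knapsack}
		\sum_{a = 1}^{q} m_{a} y_{a} \leq m \quad \text{and} \quad \sum_{a = 1}^{q} n_{a} y_{a} \geq n.
	\end{equation}

	As the set of labels we take \(L = \prod_{a = 1}^{q} \{1, \ldots, m_{a}\}\), identified in any way with \(\{1, \ldots, r\}\). For \(1 \leq a \leq q\) and \(1 \leq u \leq m_{a}\), let \(\Omega_{a, u}\) consist of \(n_{a}\) vertices with label \(\ell\) for each \(\ell = (\ell_{1}, \ldots, \ell_{q}) \in L\) satisfying \(\ell_{a} = u\). Let \(\Omega\) be the disjoint union of these sets, and join two vertices if and only if they lie in different sets \(\Omega_{a, u}\). There are at least two such sets and all are non-empty, so the resulting graph \(\Gamma\) is connected. Its maximal independent sets are precisely the \(\Omega_{a, u}\).

	In \eqref{eq:covering} we may replace each \(I_{j}\) by a maximal independent set containing it. Let \(x_{a, u}\) be the number of times \(\Omega_{a, u}\) is used. Proposition~\ref{prop:covering} then says that \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\) if and only if there are \(x_{a, u} \in \N\) with
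	\[
		\sum_{a, u} x_{a, u} \leq m \quad \text{and} \quad \sum_{a = 1}^{q} n_{a} x_{a, \ell_{a}} \geq n \quad \text{for all } \ell \in L.
	\]
	The coordinates of \(\ell\) vary independently, so the second condition is equivalent to \(\sum_{a} n_{a} \min_{u} x_{a, u} \geq n\). Given such \(x_{a, u}\), the numbers \(y_{a} = \min_{u} x_{a, u}\) therefore satisfy \eqref{eq:knapsack}. Conversely, given a solution of \eqref{eq:knapsack}, we can take \(x_{a, u} = y_{a}\). We conclude that \(M(G_{\Gamma}, H_{\Gamma}) = M\).
\end{proof}

Restricting to the diagonal, we obtain a description of the sets \(S(G, H)\) for arbitrary finite groups.

\begin{cor}	\label{cor:semigroups}
	Let \(p\) be a prime and let \(S\) be a set of positive integers. Then \(S = S(G, H)\) for some finite groups \(G\) and \(H\) if and only if \(S\) is closed under addition. In that case, \(G\) and \(H\) can be chosen to be directly indecomposable special \(p\)-groups, of exponent \(p\) if \(p\) is odd.

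	In particular, there are such groups for which \(G \times G \onto H \times H\), while \(H\) is not a quotient of \(G\).
\end{cor}
\begin{proof}
	The condition is necessary, as noted in the introduction. Suppose that \(S\) is closed under addition. By Lemma~\ref{lem:Gordan}, the monoid \(S \cup \{0\}\) is generated by a finite set \(A \subseteq S\). Put
	\[
		M = \{(m, n) \in \N^{2} \mid n \leq s \leq m \text{ for some } s \in S \cup \{0\}\}.
	\]
	This is an admissible monoid, generated by \((1, 0)\) and the pairs \((a, b)\) with \(a \in A\) and \(0 \leq b \leq a\). For \(n \geq 1\), we have \((n, n) \in M\) if and only if \(n \in S\). Now apply Theorem~\ref{theo:main}. For the last statement, take \(S = \{2, 3, 4, \ldots\}\).
\end{proof}

In Corollary~\ref{cor:semigroups}, one cannot go further and ask that \(H / Z(H)\) be directly indecomposable.

\begin{prop}
	Suppose that \(H \ne 1\), that \(Z(H) \leq \Phi(H)\) and that \(\bar{H}\) is directly indecomposable. Let \(t\) be maximal such that \(G \onto H^{t}\). Then \(G^{m} \onto H^{n}\) if and only if \(n \leq mt\). In particular, \(G^{n} \onto H^{n}\) for some \(n \geq 1\) implies \(G \onto H\).
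\end{prop}
\begin{proof}
	Clearly \(G^{m} \onto H^{mt}\). Conversely, let \(\phi: G^{m} \to H^{n}\) be an epimorphism. Note that \(\bar{H} \ne 1\), since \(\Phi(H) \ne H\). By the first item of Lemma~\ref{lem:rowsColumns}, each row of \(\phi\) has exactly one non-central entry, and this entry is almost surjective. If a column contains \(u\) of these entries, they define an almost surjective map \(G \to H^{u}\) by the second item. By Lemma~\ref{lem:Frattini}, we get \(u \leq t\). Summing over the columns gives \(n \leq mt\).
\end{proof}

\subsection{Cancellation}
Although roots cannot be extracted from an epimorphism, a common factor can be cancelled for the groups \(H\) considered above.

\begin{theorem}	\label{theo:cancellation}
	Let \(G\), \(H\) and \(K\) be finite groups with \(Z(H) \leq \Phi(H)\). If \(G \times K \onto H \times K\), then \(G \onto H\).
\end{theorem}
\begin{proof}
	We prove by induction on \(|K|\) that, if there is an almost surjective homomorphism \(\phi: G \times K \to H \times K\), then there is an almost surjective homomorphism \(G \to H\). The theorem then follows from Lemma~\ref{lem:Frattini}. Write
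	\[
		\phi = \begin{pmatrix} \alpha & \beta \\ \gamma & \delta \end{pmatrix}.
	\]
	By Lemma~\ref{lem:rowsColumns}, we have \(\bar{H} = \im \bar{\alpha} \times \im \bar{\beta}\) and \(\bar{K} = \im \bar{\gamma} \times \im \bar{\delta}\), the maps
	\[
		(\bar{\alpha}, \bar{\gamma}): G \to \im \bar{\alpha} \times \im \bar{\gamma} \quad \text{and} \quad (\bar{\beta}, \bar{\delta}): K \to \im \bar{\beta} \times \im \bar{\delta}
	\]
	are surjective, and \(\bar{\beta}\) and \(\bar{\delta}\) are trivial on \(Z(K)\).

	Suppose first that \(\delta\) is surjective; this includes the case \(K = 1\). Then \((\bar{\beta}, \bar{\delta})\) induces a surjection \(\bar{K} \to \im \bar{\beta} \times \bar{K}\). As \(K\) is finite, \(\im \bar{\beta}\) is trivial, so \(\alpha\) is almost surjective.

	Otherwise, \(K_{1} = \delta(K)\) is a proper subgroup of \(K\). Define
	\[
		\phi_{1}: G \times K_{1} \to H \times K_{1}: (g, k) \mapsto \big(\alpha(g) \beta(\gamma(g) k), \, \delta(\gamma(g) k)\big).
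	\]
	This is a homomorphism, since \(\gamma(G)\) commutes with \(K_{1}\) and \(\alpha(G)\) commutes with \(\beta(K)\). By the induction hypothesis, it suffices to show that \(\phi_{1}\) is almost surjective.

	Let \((h, k_{1}) \in H \times K_{1}\), and write \(hZ(H) = ab\) with \(a \in \im \bar{\alpha}\) and \(b \in \im \bar{\beta}\). There is a \(u \in K\) with \(\bar{\beta}(u) = b\) and \(\bar{\delta}(u) = k_{1} Z(K)\). Write \(uZ(K) = c \cdot kZ(K)\) with \(c \in \im \bar{\gamma}\) and \(k \in K_{1}\), and choose \(g \in G\) with \(\bar{\alpha}(g) = a\) and \(\bar{\gamma}(g) = c\). Then \(\gamma(g) k \in uZ(K)\), so that
	\[
		\bar{\alpha}(g) \bar{\beta}(\gamma(g) k) = ab = hZ(H) \quad \text{and} \quad \bar{\delta}(\gamma(g) k) = k_{1} Z(K).
	\]
	Thus \(\phi_{1}(g, k)\) differs from \((h, k_{1})\) by an element of \(Z(H) \times (Z(K) \cap K_{1})\). This subgroup is central in \(H \times K_{1}\), which completes the induction.
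\end{proof}

\section{Examples}
\subsection{A metabelian counterexample}
For \(q \in \{3, 5\}\), let \(W_{q}\) be the direct sum of the three non-trivial one-dimensional representations of the group \(\F_{2}^{2}\) over \(\F_{q}\), and put \(T_{q} = W_{q} \rtimes \F_{2}^{2}\). Let \(Q\) be the additive group of \(2 \times 2\) matrices over \(\F_{2}\). Define
\[
	G = (W_{3} \times W_{3} \times W_{5} \times W_{5}) \rtimes Q \quad \text{and} \quad H = T_{3} \times T_{5},
\]
where a matrix acts on the two copies of \(W_{3}\) through its two rows, and on the two copies of \(W_{5}\) through its two columns.

\begin{prop}
	We have \(G \times G \onto H \times H\), but \(H\) is not a quotient of \(G\).
\end{prop}
\begin{proof}
	Factoring out \(W_{5} \times W_{5}\) gives \(G \onto T_{3}^{2}\), and factoring out \(W_{3} \times W_{3}\) gives \(G \onto T_{5}^{2}\). Hence \(G^{2} \onto T_{3}^{2} \times T_{5}^{2} \cong H^{2}\).

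	Let \(Q^{*}\) be the group of characters \(Q \to \{\pm 1\}\). Let \(R_{1}, R_{2} \leq Q^{*}\) consist of the characters that factor through the first and the second row, respectively, and define \(C_{1}, C_{2}\) likewise for the columns. These subgroups have order \(4\), and \(R_{i} \cap C_{j} \ne 1\) for all \(i\) and \(j\).

	Suppose that there is an epimorphism \(G \to H\). It maps the normal Sylow \(q\)-subgroup \(W_{q} \times W_{q}\) of \(G\) onto the normal Sylow \(q\)-subgroup \(W_{q}\) of \(H\), so it induces an isomorphism \(Q \to \F_{2}^{2} \times \F_{2}^{2}\). The characters of the two factors pull back to subgroups \(R, C \leq Q^{*}\) of order \(4\) with \(R \cap C = 1\). The non-trivial elements of \(R\) occur in a quotient of the \(Q\)-module \(W_{3} \times W_{3}\), so \(R \subseteq R_{1} \cup R_{2}\). A group is not the union of two proper subgroups, so \(R = R_{i}\) for some \(i\). In the same way, \(C = C_{j}\) for some \(j\). This contradicts \(R \cap C = 1\).
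\end{proof}

\subsection{Graph colourings}
The same pattern of rows and columns is given by a \(4\)-cycle \(\Gamma\) whose vertices carry the labels \(1, 2, 1, 2\) in cyclic order, with \(r = 2\). Here \(k_{1} = 6\) and \(k_{2} = 7\), and the groups \(G_{\Gamma}\) and \(H_{\Gamma}\) have orders \(p^{104}\) and \(p^{55}\). By Proposition~\ref{prop:covering}, \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\) if and only if \(m \geq 2 \lceil n / 2 \rceil\). In particular, \(S(G_{\Gamma}, H_{\Gamma})\) is the set of even positive integers.

Next, let \(\Gamma\) be any non-empty graph and let the labelling \(c\) be a bijection. Then \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\) if and only if there are \(m\) independent sets that cover each vertex at least \(n\) times, that is, if and only if \(\Gamma\) has an \(n\)-fold colouring with \(m\) colours. The least \(m\) with \(G_{\Gamma}^{m} \onto H_{\Gamma}\) is thus the chromatic number of \(\Gamma\), and the least ratio \(m / n\) with \(G_{\Gamma}^{m} \onto H_{\Gamma}^{n}\) is its fractional chromatic number (see e.g.\ \cite[Chapter~3]{SU97}).

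\subsection{Centres outside the Frattini subgroup}
We finally show that the hypothesis \(Z(H) \leq \Phi(H)\) cannot be removed from Theorem~\ref{theo:main} or from Theorem~\ref{theo:cancellation}. Let \(D\) be the dihedral group of order \(8\), with centre \(\grpgen{z}\). Let \(K\) be the group of order \(16\) generated by \(D\) and a central element \(w\) with \(w^{2} = z\). Put
\[
	G = \{(a, b) \in K \times K \mid aD = bD\} \quad \text{and} \quad H = (K \times K) / \grpgen{(w, w^{-1})},
\]
and write \(a \circ b\) for the image of \((a, b)\) in \(H\).

The group \(G\) has order \(128\). It is generated by \(D \times D\) and the central element \((w, w)\), and \(\Phi(G) = G' = \grpgen{z} \times \grpgen{z}\). The group \(H\) has order \(64\). Its centre \(\grpgen{w \circ 1}\) is cyclic of order \(4\), while \(\Phi(H) = H' = \grpgen{z \circ 1}\) has order \(2\). So both \(G / \Phi(G)\) and \(H / \Phi(H)\) have order \(2^{5}\), and \(\bar{H}\) has order \(16\).

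\begin{prop}
	We have \(G \times K \onto H \times K\) and
	\[
		M(G, H) = \{(0, 0)\} \cup \{(m, n) \in \N^{2} \mid m > n\}.
	\]
	In particular, \(H\) is not a quotient of \(G\), and \(M(G, H)\) is not finitely generated.
\end{prop}
\begin{proof}
	The map
	\[
		G \times K \to H \times K: ((a, b), c) \mapsto (a \circ c, b)
	\]
	is a homomorphism. It is surjective, because \(a \circ c = aw \circ cw^{-1}\) and one of \(a\) and \(aw\) lies in \(bD\). Applying it \(n\) times gives \(G^{n} \times K \onto H^{n} \times K\). Since \(G \onto K\), we obtain \(G^{m} \onto H^{n}\) whenever \(m > n\). Comparing Frattini quotients shows that there is no such epimorphism for \(m < n\).

	Suppose now that \(n \geq 1\) and that \(\phi: G^{n} \to H^{n}\) is an epimorphism. It induces an isomorphism of the Frattini quotients, as these have the same order. The element \(x = ((w, w), \ldots, (w, w))\) is central in \(G^{n}\) and does not lie in \(\Phi(G^{n})\). We obtain a contradiction by showing that \(\phi(x) \in \Phi(H^{n}) = \Phi(H)^{n}\).

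	The group \(G^{n}\) is generated by its centre and the subgroup \((D \times D)^{n} = D_{1} \times \ldots \times D_{2n}\). If \(z_{l}\) denotes the central involution of \(D_{l}\), then \(x^{2} = z_{1} \cdots z_{2n}\). Let \(\theta: G^{n} \to H\) be a component of \(\phi\). It is surjective, so it maps the centre into the centre, and its restriction to \(D_{1} \times \ldots \times D_{2n}\) is almost surjective. By Lemma~\ref{lem:rowsColumns}, \(\bar{H}\) is the direct product of the subgroups \(\bar{\theta}(D_{l})\).

	If \(\theta(D_{l})\) is abelian, then \(\theta(z_{l}) = 1\). Moreover, \(\theta(D_{l})\) then commutes with all the subgroups \(\theta(D_{1}), \ldots, \theta(D_{2n})\), so it is central in \(H\). If \(\theta(D_{l})\) is non-abelian, then \(\theta(z_{l}) = z \circ 1\) and \(\bar{\theta}(D_{l})\) has order \(4\). As \(|\bar{H}| = 16\), the second case occurs for exactly two values of \(l\). Consequently, \(\theta(x)^{2} = (z \circ 1)^{2} = 1\). Since \(\theta(x)\) lies in the cyclic group \(Z(H)\) of order \(4\), it follows that \(\theta(x) \in \grpgen{z \circ 1} = \Phi(H)\). This holds for each component \(\theta\), which is the desired contradiction.

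	Finally, every non-zero element \((m, n)\) of \(M(G, H)\) satisfies \(m - n \geq 1\). Hence none of the pairs \((n + 1, n)\) is a sum of two non-zero elements, and \(M(G, H)\) is not finitely generated.
\end{proof}

\begin{remark}
	Corollary~\ref{cor:semigroups} determines the sets \(S(G, H)\) for all finite groups. We do not know which further monoids occur as \(M(G, H)\) when \(Z(H)\) is not contained in \(\Phi(H)\).
\end{remark}

\end{document}
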